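\documentclass[onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\one}{{\mathbf 1}}
\newcommand{\E}{{\mathbb E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Nearly regular induced subgraphs of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every graph has many vertices whose degrees agree up to a prescribed factor, yet the subgraph that they induce may be far from regular. Alon, Krivelevich and Sudakov studied the largest number $f(n,c)$ such that every $n$-vertex graph has an induced subgraph on at least $f(n,c)$ vertices whose maximum degree is at most $c$ times its minimum degree. For fixed $c>1$ their upper and lower bounds are a power of $n$ apart. We determine the order of this function by proving that, for every fixed $c>1$,
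$$
\Big(2-\frac2c-o(1)\Big)\frac n{\ln n}\le f(n,c)\le \big(2\ln c+o(1)\big)\frac n{\ln n}.
$$
The ratio of the two constants tends to one as $c\to1$.

We further prove that $f(n,c)=\Theta(n\log c/\log n)$ uniformly in the range $2\le c\le n$. Both lower bounds use a volume argument to find two close objects, which are then merged. A similar device appears in the construction of polar codes.
\end{abstract}

\noindent{\bfseries\itshape Index terms:} Degree regularization, Induced subgraphs, Merging of classes, Volume argument.

\section{Introduction}

A graph is called \emph{$c$-nearly regular} if its maximum degree is at most $c$ times its minimum degree. Let $f(n,c)$ be the largest integer $f$ such that every graph on $n$ vertices has a $c$-nearly regular induced subgraph on at least $f$ vertices. Cliques and independent sets are regular, so Ramsey's theorem gives $f(n,1)=\Omega(\log n)$. Erd\H{o}s, Fajtlowicz and Staton conjectured that $f(n,1)/\log n\to\infty$ (see \cite{erdos}). The upper bounds in this case are much larger: it is shown in \cite{aks} that $f(n,1)=O(n^{1/2}\log^{3/4}n)$, and the largest regular induced subgraph of the random graph $G(n,1/2)$ has order $n^{2/3}$ \cite{ksw}.

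The problem of estimating $f(n,c)$ for $c>1$ was introduced by Alon, Krivelevich and Sudakov \cite{aks}. They proved that
\begin{equation}\label{eq:aks1}
n^{1-O(1/c)}\le f(n,c)\le O(cn/\log n)\qquad\text{for fixed } c>2.1,
\end{equation}
and that
\begin{equation}\label{eq:aks2}
f(n,1+\epsilon)\ge n^{\Omega(\epsilon^2/\ln(1/\epsilon))}\qquad\text{for small fixed }\epsilon>0.
\end{equation}
The lower bounds come from passing repeatedly to denser subgraphs and deleting vertices of extreme degree. Closing the gaps in \eqref{eq:aks1} and \eqref{eq:aks2} was left open, and we know of no later improvement for any fixed $c>1$.

More is known when edges may be deleted as well as vertices. This direction begins with the regularization lemma of Erd\H{o}s and Simonovits \cite{es} and includes the solution of the Erd\H{o}s--Sauer problem by Janzer and Sudakov \cite{js}. In the induced setting the degree of a vertex cannot be corrected without affecting other vertices. Deletion of vertices remains the usual tool there; a recent example appears in \cite{tomon}.

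A related argument appears in coding theory. To construct polar codes, Tal and Vardy \cite{tv} shrink the output alphabet of a channel by merging symbols with neighboring likelihood ratios. Gulcu, Ye and Barg \cite{gyb} extended this method to arbitrary input alphabets with an analysis in two steps. The loss from merging two symbols is bounded by the distance between their posterior distributions, and a volume argument shows that among many symbols some two are close. Our proofs contain a loosely analogous pair of steps, with degrees in the role of posteriors. Our setting has a difficulty of its own. Merging two output symbols does not change the posteriors of the other symbols, whereas passing to a class of vertices changes all the degrees. We overcome it by applying a volume argument to a family of classes that is chosen all at once, by a fixed point theorem.

In this paper we find the order of $f(n,c)$ for every fixed $c>1$. We prove that
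\begin{equation}\label{eq:main}
\Big(2-\frac2c-o(1)\Big)\frac n{\ln n}\le f(n,c)\le \big(2\ln c+o(1)\big)\frac n{\ln n}
\end{equation}
(Theorems \ref{thm:lower} and \ref{thm:upper}). For $c=1+\epsilon$ both constants equal $2\epsilon+O(\epsilon^2)$. In particular, the exponent in \eqref{eq:aks2} can be replaced by $1-o(1)$. We also show that, with absolute implied constants,
\begin{equation}\label{eq:main2}
f(n,c)=\Theta\Big(\frac{n\log c}{\log n}\Big)\qquad\text{for all } 2\le c\le n
\end{equation}
(Theorems \ref{thm:large} and \ref{thm:upper}), which improves both sides of \eqref{eq:aks1}. We do not determine the exact constant in \eqref{eq:main}, and our results say nothing new about $c=1$.

Section \ref{sec:prelim} introduces weighted classes of vertices and shows how to round them. The lower bound in \eqref{eq:main} is derived in Section \ref{sec:main}. Section \ref{sec:large} treats large ratios $c$ by a second merging argument. Section \ref{sec:upper} presents the graphs that give the upper bounds.

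\section{Preliminaries on Nearly Regular Subgraphs}\label{sec:prelim}

Let $G$ be a simple graph with vertex set $V$, $|V|=n\ge2$, and adjacency matrix $A$. Write $G[S]$ for the subgraph induced by $S\subseteq V$. An edgeless graph is $c$-nearly regular for every $c$. For $D>0$ let $\alpha_D$ be the largest order of an induced subgraph of $G$ with maximum degree at most $D$. Greedy selection shows that $G$ has an independent set of size at least $\alpha_D/(D+1)$.

A \emph{class} is a vector $x\in[0,1]^V$, and we identify a set with its indicator vector. Put
$$
|x|=\sum_{v}x_v,\qquad d_x(v)=(Ax)_v,\qquad Q(x,y)=x^TAy,\qquad Q(x)=Q(x,x).
$$
Thus $d_x(v)$ is the degree of $v$ into the class $x$. For a set $S$, the number $Q(S)$ is twice the number of edges of $G[S]$.

\begin{definition}
Let $0<\tau<1$ and $U>0$. We call $x$ a \emph{$(\tau,U)$-class} if
$$
(1-\tau)U\le d_x(v)\le U\qquad\text{for every } v\in\supp x .
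$$
\end{definition}

The size to aim for is suggested by the simplest volume argument. The logarithms of the positive degrees of $G$ lie in $[0,\ln n]$, and this interval is covered by about $\ln n/\ln c$ cells of length $\ln c$. Hence about $n\ln c/\ln n$ vertices have degrees within a factor $c$ of each other. These are degrees into $V$, while we need degrees into the class itself.

Deleting the vertices whose degree has left the cell does not repair this. For instance, join $i,j\in\{1,\dots,n\}$ if $0<|i-j|\le k$. All but $2k$ vertices have degree $2k$, but the leftmost vertex of any set has at most $k$ neighbors in that set. Repeated deletion of vertices of degree at most $k$ therefore erases the whole graph.

We use two standard probabilistic tools \cite{as}. The first is the Chernoff bound: if $Y$ is a sum of independent random variables with values in $[0,1]$, $\E Y\le M$ and $0<\theta\le1$, then
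\begin{equation}\label{eq:chernoff}
\Pr(|Y-\E Y|>\theta M)\le 2e^{-\theta^2M/3}.
\end{equation}
The second is the Lov\'asz local lemma. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $r$ of the others. If $ep(r+1)\le1$, then with positive probability none of the events occurs.

These tools convert a class into an induced subgraph.

\begin{lemma}\label{lem:round}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge2$. Let $\tau,\theta>0$ satisfy $\tau+\theta<1$, and let $x\ne0$ be a $(\tau,U)$-class with $U\ge15\theta^{-2}\ln\Delta$. Then there is a set $S$ such that all degrees of $G[S]$ lie in $[(1-\tau-\theta)U,(1+\theta)U]$ and
\begin{equation}\label{eq:size1}
|S|\ge(1-\tau-\theta)|x|.
\end{equation}
If $\Delta=n$, we may also require that $|S|\ge|x|-2\sqrt{|x|}$.
\end{lemma}

\begin{proof}
Include each vertex $v$ in $S$ independently with probability $x_v$. For $v\in\supp x$, call the event $|d_S(v)-d_x(v)|>\theta U$ bad. By \eqref{eq:chernoff} it has probability at most $2\Delta^{-5}$. It is determined by the choices made at the neighbors of $v$, so it is mutually independent of all but at most $\Delta(\Delta-1)$ other bad events. Since $2e\Delta^{-3}<1$, the local lemma gives a set $S\subseteq\supp x$ for which no bad event occurs. The degrees of $G[S]$ are then as claimed, and
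$$
U|S|\ge\sum_{v\in S}d_x(v)=\sum_v x_vd_S(v)\ge(1-\tau-\theta)U|x|,
$$
which is \eqref{eq:size1}. If $\Delta=n$, the probability that some bad event occurs is at most $2n^{-4}\le1/8$. Chebyshev's inequality gives $\Pr(|S|<|x|-2\sqrt{|x|})\le1/4$, and the last claim follows.
\end{proof}

\section{Merging of Close States and the Main Lower Bound}\label{sec:main}

Throughout this section $G$ has maximum degree at most $\Delta$. Fix $0<\tau<1$ and numbers $0<D<B$ such that
\begin{equation}\label{eq:hyp}
B\ge\frac{\Delta}{2(1-\tau)},\qquad \alpha_D<\tau n .
\end{equation}
Put
\begin{equation}\label{eq:Tm}
T=\ln\frac BD,\qquad m=\frac{2(\tau n-\alpha_D)}{T}.
\end{equation}
Our goal is a $(\tau,U)$-class of mass at least $m$ for some $U\in[D,B]$.

A \emph{state} is a pair $\xi=(z,u)\in[0,1]^V\times[0,1]^V$. Its class is the vector $x$ with coordinates $x_v=z_vu_v$. Informally, $z_v$ switches $v$ off when its degree is too low, and $u_v$ does so when its degree is too high. For $s\in[\ln D,\ln B]$ define
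\begin{equation}\label{eq:F}
F_s(z,u)=|x|-\tfrac12e^{-s}Q(x)+\tau(n-|z|).
\end{equation}
With $U=e^s$, the partial derivatives are
\begin{equation}\label{eq:grad}
\frac{\partial F_s}{\partial u_v}=z_v\Big(1-\frac{d_x(v)}U\Big),\qquad
\frac{\partial F_s}{\partial z_v}=u_v\Big(1-\frac{d_x(v)}U\Big)-\tau .
\end{equation}
Let $\Lambda>0$ bound the operator norm of the Hessian of $F_s$ over all states and all $s\in[\ln D,\ln B]$. Such a bound exists by compactness, and its value will play no role. Let $\Pi$ be the Euclidean projection onto $[0,1]^V$, which clips each coordinate to $[0,1]$.

\begin{definition}
A state $\xi=(z,u)$ is \emph{linked} to a state $\xi'=(z',u')$ at level $s$ if
\begin{equation}\label{eq:link}
z'=\Pi\big(z-\Lambda^{-1}\nabla_zF_s(\xi)\big),\qquad
u=\Pi\big(u'+\Lambda^{-1}\nabla_uF_s(\xi)\big).
\end{equation}
\end{definition}

Note that the two switches are updated in opposite directions: $z'$ is obtained from $z$, while $u$ is obtained from $u'$. The first lemma relates a link to the distance between its ends, and shows what is gained when the ends are merged into one state.

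\begin{lemma}\label{lem:link}
Let $\xi$ be linked to $\xi'$ at level $s$.\\
(a) We have
\begin{equation}\label{eq:drop}
F_s(\xi')\le F_s(\xi)-\frac\Lambda2\|\xi'-\xi\|^2 .
\end{equation}
(b) If $\xi'=\xi$, then the class of $\xi$ is a $(\tau,e^s)$-class.
\end{lemma}

\begin{proof}
(a) Suppose that $a\in[0,1]^V$ and $b=\Pi(a+\Lambda^{-1}g)$. Then $\langle a+\Lambda^{-1}g-b,\,a-b\rangle\le0$, that is, $\langle g,b-a\rangle\ge\Lambda\|b-a\|^2$. Applied to the two equations in \eqref{eq:link}, this gives
$$
\langle\nabla_zF_s(\xi),z'-z\rangle\le-\Lambda\|z'-z\|^2,\qquad
\langle\nabla_uF_s(\xi),u'-u\rangle\le-\Lambda\|u'-u\|^2 .
$$
By Taylor's formula,
$$
F_s(\xi')\le F_s(\xi)+\langle\nabla F_s(\xi),\xi'-\xi\rangle+\frac\Lambda2\|\xi'-\xi\|^2,
$$
and \eqref{eq:drop} follows.

(b) Let $U=e^s$. When $\xi'=\xi$, equations \eqref{eq:link} imply that for every $v$
$$
z_v>0\ \Rightarrow\ \frac{\partial F_s}{\partial z_v}\le0,\qquad
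u_v>0\ \Rightarrow\ \frac{\partial F_s}{\partial u_v}\ge0,\qquad
u_v<1\ \Rightarrow\ \frac{\partial F_s}{\partial u_v}\le0 .
$$
Take $v\in\supp x$, so that $z_v>0$ and $u_v>0$. By \eqref{eq:grad}, the second implication gives $d_x(v)\le U$. If $u_v<1$, the third gives $d_x(v)\ge U$. If $u_v=1$, the first gives $d_x(v)\ge(1-\tau)U$.
\end{proof}

The next lemma is the volume argument. We construct a long chain of linked states along which the level sweeps the interval $[\ln D,\ln B]$. By \eqref{eq:drop}, the chain has room for only a bounded sum of squared distances, so most neighbors in it are close. The same count shows that one of the close pairs has a large class.

\begin{lemma}\label{lem:pair}
For every integer $N\ge1$ there exist a level $s\in[\ln D,\ln B]$ and a state $\xi$ linked at level $s$ to a state $\xi'$, with class $x'$, such that
\begin{equation}\label{eq:pair}
\|\xi'-\xi\|^2\le\frac{Tn^2}{\Lambda DN},\qquad e^{-s}Q(x')\ge m .
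\end{equation}
\end{lemma}

\begin{proof}
Let $s_k=\ln D+kT/N$ for $0\le k\le N$. Consider sequences of states $\xi^k=(z^k,u^k)$, $0\le k\le N$, and the system
\begin{align*}
z^0&=\one,& z^{k+1}&=\Pi\big(z^k-\Lambda^{-1}\nabla_zF_{s_k}(\xi^k)\big),\\
u^N&=\one,& u^{k}&=\Pi\big(u^{k+1}+\Lambda^{-1}\nabla_uF_{s_k}(\xi^k)\big),
\end{align*}
where $0\le k<N$. Each of the vectors $z^k,u^k$ appears exactly once as a left-hand side. The right-hand sides therefore define a continuous map of the cube $[0,1]^{2n(N+1)}$ into itself. By Brouwer's theorem the system has a solution. In this solution $\xi^k$ is linked to $\xi^{k+1}$ at level $s_k$. Let $x^k$ be the class of $\xi^k$.

At the start of the chain $z^0=\one$, so $F_{s_0}(\xi^0)$ is a value of the function
$$
u\mapsto|u|-\frac{Q(u)}{2D}.
$$
The diagonal of $A$ is zero, so this function is affine in each coordinate and attains its maximum at the indicator of a set $S$. Removing a vertex $v$ from $S$ changes the value by $d_S(v)/D-1$, which cannot be positive. Hence $G[S]$ has maximum degree at most $D$, and
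\begin{equation}\label{eq:start}
F_{s_0}(\xi^0)\le|S|\le\alpha_D .
\end{equation}
At the end of the chain $u^N=\one$. Using $Q(z)\le\Delta|z|$ and \eqref{eq:hyp}, we obtain
\begin{equation}\label{eq:end}
F_{s_N}(\xi^N)=\tau n+(1-\tau)|z^N|-\frac{Q(z^N)}{2B}\ge\tau n .
\end{equation}

Raising the level by one step changes the function by
$$
F_{s_{k+1}}(\xi^{k+1})-F_{s_k}(\xi^{k+1})=\tfrac12\big(e^{-s_k}-e^{-s_{k+1}}\big)Q(x^{k+1})\le\frac T{2N}e^{-s_k}Q(x^{k+1}).
$$
Combine this with \eqref{eq:drop}, sum over $k$, and use \eqref{eq:start} and \eqref{eq:end}. The result is
$$
\tau n-\alpha_D\le\sum_{k=0}^{N-1}\Big(\frac T{2N}e^{-s_k}Q(x^{k+1})-\frac\Lambda2\|\xi^{k+1}-\xi^k\|^2\Big).
$$
Some term is at least the average, so for some $k$
$$
e^{-s_k}Q(x^{k+1})-\frac{N\Lambda}T\|\xi^{k+1}-\xi^k\|^2\ge m>0 .
$$
Since $e^{-s_k}Q(x^{k+1})\le n^2/D$, both inequalities in \eqref{eq:pair} hold with $s=s_k$, $\xi=\xi^k$ and $\xi'=\xi^{k+1}$.
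\end{proof}

Letting $N$ grow merges the two ends of the link and produces the class that we need.

\begin{proposition}\label{prop:class}
Under the assumptions \eqref{eq:hyp}, there exist $U\in[D,B]$ and a $(\tau,U)$-class $x$ with
\begin{equation}\label{eq:class}
|x|\ge\frac{2(\tau n-\alpha_D)}{\ln(B/D)} .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:pair} for $N=1,2,\dots$, and pass to a subsequence along which $s$ and $\xi$ converge. By \eqref{eq:pair}, $\xi'$ has the same limit as $\xi$. Equations \eqref{eq:link} are preserved under limits, so the limiting state is linked to itself at the limiting level $s$. By Lemma \ref{lem:link}(b), its class $x$ is a $(\tau,U)$-class with $U=e^s$. Finally,
$$
m\le\frac{Q(x)}U=\frac1U\sum_vx_vd_x(v)\le|x| . \qedhere
$$
\end{proof}

The proposition is useful unless $G$ has a large sparse induced subgraph. In that case we work inside the sparse subgraph.

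\begin{theorem}\label{thm:lower}
(a) Let $0<\epsilon\le1$ and $\Delta\ge2$. Every graph with $n$ vertices and maximum degree at most $\Delta$ has a $(1+\epsilon)$-nearly regular induced subgraph on at least $2^{-15}\epsilon^3n/\ln\Delta$ vertices.\\
(b) For every fixed $c>1$,
$$
f(n,c)\ge\Big(2-\frac2c-o(1)\Big)\frac n{\ln n}.
$$
\end{theorem}

\begin{proof}
(a) Take $\tau=\theta=\epsilon/8$ and $D=15\theta^{-2}\ln\Delta=960\epsilon^{-2}\ln\Delta$. If $\alpha_D>\tau n/2$, then $G$ has an independent set of size at least
$$
\frac{\tau n}{2(D+1)}\ge\frac{\epsilon n}{32D}\ge\frac{2^{-15}\epsilon^3n}{\ln\Delta}.
$$
Suppose that $\alpha_D\le\tau n/2$. Then $\Delta>D$, since otherwise $\alpha_D=n$. The assumptions \eqref{eq:hyp} hold with $B=\Delta$. Proposition \ref{prop:class} gives a $(\tau,U)$-class with $U\ge D$ and mass at least $\tau n/\ln\Delta$. Lemma \ref{lem:round} turns it into an induced subgraph on at least $3\epsilon n/(32\ln\Delta)$ vertices. The ratio of its degrees is at most $(1+\epsilon/8)/(1-\epsilon/4)\le1+\epsilon$.

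(b) Fix $0<\delta<\tau<1-1/c$, and choose $0<\theta<1-\tau$ so small that $(1+\theta)/(1-\tau-\theta)\le c$. Let $n$ be large, and take $\Delta=n$, $B=cn$ and $D=15\theta^{-2}\ln n$.

If $\alpha_D\le\delta n$, then \eqref{eq:hyp} holds. Proposition \ref{prop:class} gives a $(\tau,U)$-class with $U\ge D$ and mass at least $2(\tau-\delta)n/\ln(cn)$. By the last claim of Lemma \ref{lem:round}, $G$ has a $c$-nearly regular induced subgraph on at least $(2(\tau-\delta)-o(1))n/\ln n$ vertices.

If $\alpha_D>\delta n$, then $G$ has an induced subgraph with more than $\delta n$ vertices and maximum degree at most $D$. Apply part (a) to this subgraph with $\epsilon=\min(1,c-1)$. We obtain a $c$-nearly regular induced subgraph on $\Omega(n/\ln\ln n)$ vertices, which exceeds the previous bound for large $n$.

It remains to let $\delta\to0$ and $\tau\to1-1/c$.
\end{proof}

\begin{remark}
The point found in Proposition \ref{prop:class} satisfies the first-order conditions for a minimum in $z$ and a maximum in $u$. Brouwer's theorem by itself yields such a point, but it may be the trivial one with $z=0$. The boundary conditions $z^0=u^N=\one$ rule this out. The argument is a discrete form of the saddle point theorem of Rabinowitz \cite{rabinowitz}. Extracting information from the dependence of a minimax value on a parameter goes back to Struwe \cite{struwe}. The quadratic part of \eqref{eq:F} is of the type used by Motzkin and Straus \cite{ms}.
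\end{remark}

\begin{remark}
Part (a) allows $\epsilon$ to depend on $n$. For example, $f(n,c)=n^{1-o(1)}$ whenever $c\ge1+n^{-o(1)}$.
\end{remark}

\section{Merging of Adjacent Classes for Large Ratios}\label{sec:large}

The constant in Theorem \ref{thm:lower}(b) never exceeds $2$, while the volume argument of Section \ref{sec:prelim} predicts growth of order $\ln c$. To obtain this growth we split the vertices into about $\ln n/\ln c$ classes of equal mass. We order the classes so that neighbors in the order are separated by a degree threshold. Two consecutive thresholds must be close on the logarithmic scale, and we merge the corresponding pair of classes.

\begin{lemma}\label{lem:order}
For every integer $K\ge2$ there exist classes $x^1,\dots,x^K$ of mass $n/K$ with $\sum_ix^i=\one$, and numbers $t_1,\dots,t_{K-1}\in[0,n]$, such that for $1\le i<K$
\begin{equation}\label{eq:order}
\begin{aligned}
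d_{x^i+x^{i+1}}(v)&\le t_i&&\text{for } v\in\supp x^i,\\
d_{x^i+x^{i+1}}(v)&\ge t_i&&\text{for } v\in\supp x^{i+1}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the polytope of all $K$-tuples of classes of mass $n/K$ that sum to $\one$. On $P\times P$ consider the bilinear form
$$
\Gamma(y,x)=\sum_{i,j}\sgn(i-j)\,Q(y^i,x^j).
$$
Since $Q$ is symmetric, $\Gamma(y,y)=0$ for all $y$. By the minimax theorem,
$$
\min_x\max_y\Gamma(y,x)=\max_y\min_x\Gamma(y,x)\le0 .
$$
Thus there is $x\in P$ such that $\Gamma(y,x)\le0=\Gamma(x,x)$ for every $y\in P$.

Take $v\in\supp x^i$ and $v'\in\supp x^{i+1}$. Obtain $y\in P$ from $x$ by moving a small weight $\eta>0$ of $v$ from class $i$ to class $i+1$, and the same weight of $v'$ from class $i+1$ to class $i$. The difference $\sgn(i+1-j)-\sgn(i-j)$ equals $1$ for $j\in\{i,i+1\}$ and $0$ otherwise. Therefore
$$
0\ge\Gamma(y,x)-\Gamma(x,x)=\eta\big(d_{x^i+x^{i+1}}(v)-d_{x^i+x^{i+1}}(v')\big).
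$$
We may take $t_i$ to be the maximum of $d_{x^i+x^{i+1}}$ over $\supp x^i$.
\end{proof}

The next proposition bounds the irregularity of a merged pair by the ratio of two consecutive thresholds. Its proof is a calculation with random deletions, which we defer to the Appendix.

\begin{proposition}\label{prop:merge}
In the setting of Lemma \ref{lem:order}, suppose that $t_i\ge100$ and $t_{i+1}\le Rt_i$ for some $i\le K-2$ and $R\ge2$. Then $G$ has a $440R$-nearly regular induced subgraph on at least $0.3\,n/K$ vertices.
\end{proposition}

\begin{theorem}\label{thm:large}
For all $2\le c\le n$ we have $f(n,c)\ge2^{-18}n\ln c/\ln n$.
\end{theorem}

\begin{proof}
If $c\le880$, then $\ln c\le8$, and the claim follows from Theorem \ref{thm:lower}(a) with $\epsilon=1$ and $\Delta=n$. Suppose that $c>880$. Put $R=c/440$, so that $R\ge2$ and $\ln R\ge(\ln c)/10$. Apply Lemma \ref{lem:order} with
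$$
K=\Big\lceil\frac{\ln n}{\ln R}\Big\rceil+2\le\frac{13\ln n}{\ln c}.
$$

If $t_1<100$, then $Q(x^1)\le100n/K$. Choose each vertex $v$ independently with probability $x^1_v/100$. The expected number of chosen vertices is $n/(100K)$, and the expected number of edges between them is at most $n/(200K)$. Deleting one end of each edge shows that $G$ has an independent set of size at least $n/(200K)$.

Now let $t_1\ge100$. If $t_{i+1}>Rt_i$ for all $i\le K-2$, then $t_{K-1}>100R^{K-2}>n$, which is impossible. Let $i$ be the first index with $t_{i+1}\le Rt_i$. Then $t_i\ge t_1\ge100$, and Proposition \ref{prop:merge} gives a $c$-nearly regular induced subgraph on at least $0.3\,n/K$ vertices.

In both cases the subgraph has at least $n/(200K)\ge n\ln c/(2600\ln n)$ vertices.
\end{proof}

\section{Examples Giving the Upper Bounds}\label{sec:upper}

In this section we exhibit graphs for which the volume argument cannot be improved. We use random graphs with product weights, in the model of Chung and Lu \cite{cl}. In such a graph the degrees into any large set are, on average, proportional to the weights. A large nearly regular subgraph must then lie almost entirely in one cell of the logarithmic scale.

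\begin{theorem}\label{thm:upper}
(a) For every fixed $c>1$ we have $f(n,c)\le(2\ln c+o(1))n/\ln n$.\\
(b) There is an absolute constant $C$ such that $f(n,c)\le Cn\ln c/\ln n$ for all $2\le c\le n$.
\end{theorem}

\begin{proof}
Fix $0<\beta<1/2$ and $0<\delta<1$, and let $n$ be large in terms of $\beta$ and $\delta$. Give the vertex $v\in\{1,\dots,n\}$ the weight $g_v=n^{-\beta v/n}$, and write $g(X)=\sum_{v\in X}g_v$. Join distinct vertices $v,v'$ independently with probability $g_vg_{v'}$. Put $r=\lceil n/\ln^2n\rceil$.

Let $X,Y$ be sets of at least $r$ vertices each. Then
$$
g(X)g(Y)\ge n^{2-2\beta}/\ln^4n,
$$
and the right-hand side grows faster than $n$. The variable $Q(X,Y)/2$ is a sum of independent variables with values in $[0,1]$. The mean of $Q(X,Y)$ differs from $g(X)g(Y)$ by at most $n$. By \eqref{eq:chernoff} and a union bound over at most $4^n$ pairs, there is a graph $G$ in which
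\begin{equation}\label{eq:disc}
(1-\delta)g(X)g(Y)\le Q(X,Y)\le(1+\delta)g(X)g(Y)
\end{equation}
for all such $X$ and $Y$.

Let $c\ge1$ be arbitrary, and suppose that $G[S]$ is $c$-nearly regular with $|S|\ge2r$. Let $X$ consist of the $r$ heaviest vertices of $S$, and $Y$ of the $r$ lightest. Near regularity gives $Q(X,S)\le c\,Q(Y,S)$. By \eqref{eq:disc},
$$
g(X)\le c'g(Y),\qquad\text{where } c'=c\,\frac{1+\delta}{1-\delta}.
$$
The weights of the other vertices of $S$ lie between $g(Y)/r$ and $g(X)/r$, so their logarithms lie in an interval of length at most $\ln c'$. The numbers $\ln g_v$ are equally spaced with gap $\beta(\ln n)/n$. Hence
\begin{equation}\label{eq:up}
f(n,c)\le2r+1+\frac{\ln c'}{\beta}\cdot\frac n{\ln n}.
\end{equation}
Part (a) follows by letting $n\to\infty$ and then $\beta\to1/2$, $\delta\to0$. For part (b) take $\beta=1/4$ and $\delta=1/3$ in \eqref{eq:up}. The finitely many remaining values of $n$ are covered by the bound $f(n,c)\le n$.
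\end{proof}

\begin{remark}
These graphs explain the factor $2$ in \eqref{eq:class}. Degrees inside a class of vertices of weight about $g$ are proportional to $g^2$, while the spread of these degrees is governed by the first power of the weight. The weights therefore need to cover only half of the logarithmic range of the degrees.
\end{remark}

\section{Conclusion}

We studied how large a nearly regular induced subgraph can be guaranteed in an arbitrary graph. The order of magnitude turns out to be the one predicted by counting cells on the logarithmic scale of degrees, even though the degrees change on passing to a subgraph. This settles the problem of Alon, Krivelevich and Sudakov on the order of $f(n,c)$ for every fixed $c>1$. It also gives the correct dependence on $c$ for $2\le c\le n$, and the leading constant in the limit $c\to1$.

Three questions remain. We do not know whether $f(n,c)\ln n/n$ converges for fixed $c$, or where its limit lies between $2-2/c$ and $2\ln c$. The proof in Section \ref{sec:main} relies on Brouwer's theorem and does not provide an efficient algorithm. Finally, our rounding step leaves fluctuations in the degrees, so the conjecture of Erd\H{o}s, Fajtlowicz and Staton on exactly regular subgraphs is not reached by this method.

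\section*{Appendix: Proof of Proposition \ref{prop:merge}}

Write $a=x^i$, $b=x^{i+1}$, $t=t_i$ and $\mu=n/K$. Applying \eqref{eq:order} with the indices $i$ and $i+1$, we have
\begin{equation}\label{eq:ab}
\begin{aligned}
&d_{a+b}\le t&&\text{on }\supp a,\\
&d_{a+b}\ge t\ \text{ and }\ d_b\le Rt&&\text{on }\supp b .
\end{aligned}
\end{equation}

(a) (\emph{Merging}) Split $b=b'+b''$, where $b''$ is the restriction of $b$ to the vertices with $d_a(v)>10Rt$. By \eqref{eq:ab},
$$
10Rt\,|b''|\le Q(b,a)\le t\mu .
$$
Hence $|b''|\le\mu/(10R)\le\mu/20$, and $Q(b',b'')\le Rt|b''|\le t\mu/10$.

Consider the merged class $w=a+b'$. It has mass at most $2\mu$, and $d_w\le11Rt$ on its support. For $v\in\supp b'$ we have $\min(d_w(v),t)\ge t-d_{b''}(v)$. Therefore
\begin{equation}\label{eq:trunc}
\sum_vw_v\min(d_w(v),t)\ge t|b'|-Q(b',b'')\ge0.8\,t\mu .
\end{equation}

(b) (\emph{Rounding}) For a set $S$ define
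$$
\Phi(S)=\sum_{v\in S}\min(d_S(v),t).
$$
Include each vertex $v$ in $S$ independently with probability $w_v$. The degree $d_S(v)$ is independent of the event $v\in S$, and it is a sum of independent Bernoulli variables with mean $d_w(v)$.

By thinning these variables, we can couple $d_S(v)$ with a sum $Y\le d_S(v)$ of independent Bernoulli variables whose mean is $\lambda=\min(d_w(v),t)$. Since $\min(Y,t)\ge\lambda-|Y-\lambda|$ and $\E|Y-\lambda|\le\sqrt\lambda$, we obtain
$$
\E\min(d_S(v),t)\ge\min(d_w(v),t)-\sqrt t .
$$
Together with \eqref{eq:trunc} and $t\ge100$, this gives
\begin{equation}\label{eq:phi}
\E\,\Phi(S)\ge0.8\,t\mu-2\mu\sqrt t\ge0.6\,t\mu .
\end{equation}

(c) (\emph{Deletion}) Deleting a vertex whose current degree is $d$ lowers $\Phi$ by at most $2d$. Put $M=11Rt$, and first delete all vertices with $d_S(v)>2M$. For $v\in\supp w$ we have $d_w(v)\le M$, so on this event
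$$
d_S(v)\le2\big(d_S(v)-d_w(v)\big)\le\frac2M\big(d_S(v)-d_w(v)\big)^2 .
$$
The expectation of the right-hand side is at most $2d_w(v)/M\le2$. The expected loss in $\Phi$ is therefore at most $4|w|\le8\mu\le0.08\,t\mu$.

Next delete vertices of current degree less than $t/20$, one at a time, for as long as there are any. This lowers $\Phi$ by at most $t|S|/10$, and the expectation of this quantity is at most $0.2\,t\mu$.

Let $S'$ be the remaining set. By \eqref{eq:phi}, $\E\,\Phi(S')\ge0.32\,t\mu$. Since $\Phi(S')\le t|S'|$, some outcome has $|S'|\ge0.3\mu$. All degrees of $G[S']$ lie between $t/20$ and $22Rt$, so this graph is $440R$-nearly regular. \qed

\end{document}
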